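# A short proof of internal strong completeness for monadic equational systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The internal strong completeness theorem of Fiore and Hur says that an enriched equation holds in all models of a monadic equational system exactly when the map to the free model identifies its two sides. Fiore's proof constructs a strength on the free-model monad and shows that the quotient map is strong. We give a short, self-contained proof in full generality that needs neither step. It reduces the theorem to Birkhoff's unenriched argument by using one adjunction identity twice. The same identity gives the soundness of Equational Metalogic. The proof needs only one of the two closedness hypotheses, and an example shows that this one cannot be dropped.

## 1. The theorem

We use the setting of Fiore [F]. A monoidal category $(\mathscr V,\cdot,I)$, not assumed symmetric or closed, acts on a category $\mathscr C$. The action is a functor $*:\mathscr V\times\mathscr C\to\mathscr C$ with coherent natural isomorphisms
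$$\lambda_A:I*A\to A,\qquad \alpha_{V,W,A}:(V\cdot W)*A\to V*(W*A).$$
The action is *biclosed*, meaning that it is both

- *left closed*: each $V*(-)$ has a right adjoint $[V,-]:\mathscr C\to\mathscr C$; and
- *right closed*: each $(-)*A$ has a right adjoint $\underline{\mathscr C}(A,-):\mathscr C\to\mathscr V$.

Let $(T,\eta,\mu)$ be a monad on $\mathscr C$ with a *strength*, that is, a natural transformation $\varphi_{V,A}:V*TA\to T(V*A)$ such that
$$\begin{aligned}
&\text{(S1)}&\varphi_{V,A}\circ(V*\eta_A)&=\eta_{V*A},\\
&\text{(S2)}&\varphi_{V,A}\circ(V*\mu_A)&=\mu_{V*A}\circ T\varphi_{V,A}\circ\varphi_{V,TA},\\
&\text{(S3)}&T\lambda_A\circ\varphi_{I,A}&=\lambda_{TA},\\
&\text{(S4)}&T\alpha_{V,W,A}\circ\varphi_{V\cdot W,A}&=\varphi_{V,W*A}\circ(V*\varphi_{W,A})\circ\alpha_{V,W,TA}.
\end{aligned}$$

An *algebra* $X=(X,s)$ is an Eilenberg–Moore algebra: $s:TX\to X$ satisfies $s\circ\eta_X=\mathrm{id}$ and $s\circ\mu_X=s\circ Ts$. A *term* is a map $t:C\to TA$, and an *equation* $e=(u\equiv v)$ is a parallel pair of terms. For an algebra $(X,s)$, a map $f:A\to X$ and an object $V\in\mathscr V$, put
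$$t[f]=s\circ Tf\circ t:\ C\to X,\qquad\quad \langle V\rangle t=\varphi_{V,A}\circ(V*t):\ V*C\to T(V*A).$$
Write $\langle V\rangle e$ for the equation $\langle V\rangle u\equiv\langle V\rangle v$.

Let $H=\underline{\mathscr C}(A,X)$, with counit $\varepsilon:H*A\to X$. The *interpretation* of $t$ in $X$ is
$$[\![t]\!]=s\circ T\varepsilon\circ\varphi_{H,A}\circ(H*t)=(\langle H\rangle t)[\varepsilon].$$
The algebra $X$ *satisfies* $e$, written $X\models e$, if $[\![u]\!]=[\![v]\!]$.

A *monadic equational system* consists of these data and a set $E$ of equations. Its *models* are the algebras that satisfy every member of $E$.

A *free model* on $A$ is a model $(F,\tau)$ with a map $j:A\to F$ such that every map from $A$ to a model has the form $k\circ j$ for a unique homomorphism $k$. Its *quotient map* is $q=\tau\circ Tj$, the homomorphism $(TA,\mu_A)\to(F,\tau)$ extending $j$. Thus $q\circ t=t[j]$.

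We also use the ordinary, unenriched notion of satisfaction:
$$X\models_0 u\equiv v\quad\text{means}\quad u[f]=v[f]\ \text{ for every map } f:A\to X.$$
For a single algebra this is in general weaker than $\models$.

**Theorem 1 (internal strong completeness).** *Let $e=(u\equiv v:C\to TA)$ be an equation, and suppose that a free model $F$ on $A$ exists. The following are equivalent.*

1. *$X\models e$ for every model $X$.*
2. *$F\models e$.*
3. *$q\circ u=q\circ v$.*
4. *$X\models_0 e$ for every model $X$.*

The equivalence of (1), (2) and (3), assuming free models on all objects, is the theorem of [F, §8]. Condition (4) is the intermediate step of our proof.

## 2. Previous proofs and what is new

The theorem was announced by Fiore and Hur [FH08] and elaborated in Hur's thesis [H]. The case of a symmetric monoidal closed category acting on itself is [FH11, Theorem 3.1]. The most recent proof of the general case that I know is Fiore's [F], and I compare with that one. Its substantial implication, (3)⇒(1), has five stages.

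- **(i)** The powers $[V,X]$ of an algebra are algebras [F, §4].
- **(ii)** Powers of models are models. This is deduced from the theory of clone and double-dualization monads [F, §§3, 5].
- **(iii)** Free models have a universal property with parameters. It defines a strength on the free-model monad, for which naturality and four coherence laws are checked [F, §§4, 5].
- **(iv)** The quotient maps form a strong monad morphism [F, §8].
- **(v)** The structure map of each model factors through this morphism, and interpretations are transported along it [F, §§5, 8].

Lucyshyn-Wright and Parker [LP, §3] prove the analogous three-way equivalence for a *given* morphism of enriched monads. This corresponds to stage (v). To apply it here, one must first show that the free-model monad and the quotient map are enriched, which is the work of (i)–(iv). Over a complete symmetric monoidal closed base, (iii) and (iv) can be packaged using the standard criterion for enriching an adjunction by preservation of powers [Ke]. That route still needs (i), (ii) and (v), as well as the extra hypotheses on $\mathscr V$.

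**What is new.** The proof below removes (iii), (iv) and (v), and it uses no clone or double-dualization monads. Stage (i) is proved in full. Both (ii) and the theorem then follow from the single equivalence
$$[V,X]\models_0 e\iff X\models_0\langle V\rangle e,$$
read once in each direction. We use only the ordinary universal property of one free model, and we invoke no outside results. Section 4 derives soundness from the same two lemmas. Section 5 shows that right closedness is dispensable and left closedness is not.

**Credit for the ingredients.** The algebra structure on $[V,X]$ is standard; see [Ko] and [F, §4]. Lemma 2(a) is a Yoneda argument, and its counterpart over a symmetric base is noted by Rosický and Tendas [RT, Remark 5.2]. The step (3)⇒(4) is Birkhoff's classical argument [B]. The displayed equivalence has the form of the "satisfaction condition" of Goguen and Burstall [GB]. The contribution is to show that these elementary ingredients suffice.

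## 3. The proof

**Lemma 2.** *Let $X$ be an algebra and $e$ an equation.*

*(a) $X\models e$ if and only if $X\models_0\langle V\rangle e$ for all $V$.*

*(b) If $X\models e$, then $X\models_0 e$, and $X\models_0\langle V\rangle\langle W\rangle e$ for all $V,W$.*

*Proof.* Let $t:C\to TA$ be either side of $e$.

(a) The "if" direction holds because $[\![t]\!]=(\langle H\rangle t)[\varepsilon]$. Conversely, every $f:V*A\to X$ equals $\varepsilon\circ(h*A)$ for some $h:V\to H$. By naturality of $\varphi$,
$$(\langle V\rangle t)[f]=s\circ T\varepsilon\circ\varphi_{H,A}\circ(h*t)=[\![t]\!]\circ(h*C).$$
So $[\![u]\!]=[\![v]\!]$ implies $X\models_0\langle V\rangle e$.

(b) Let $f:A\to X$ and $g:V*(W*A)\to X$. By (S3), (S4) and the naturality of $\lambda$ and $\alpha$,
$$\begin{aligned}
t[f]\circ\lambda_C&=(\langle I\rangle t)[f\circ\lambda_A],\\
(\langle V\rangle\langle W\rangle t)[g]\circ\alpha_{V,W,C}&=(\langle V\cdot W\rangle t)[g\circ\alpha_{V,W,A}].
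\end{aligned}$$
By (a), each right-hand side is the same for $t=u$ and $t=v$. Cancel the isomorphisms $\lambda_C$ and $\alpha_{V,W,C}$. ∎

**Lemma 3.** *For every algebra $(X,s)$ and every $V$, the object $[V,X]$ has an algebra structure such that, for every equation $e$,*
$$[V,X]\models_0 e\iff X\models_0\langle V\rangle e.$$

*Proof.* Put $Y=[V,X]$, with counit $\mathrm{ev}:V*Y\to X$. Transposition $g\mapsto g^\flat=\mathrm{ev}\circ(V*g)$ is a bijection from maps $B\to Y$ to maps $V*B\to X$, and $(g\circ h)^\flat=g^\flat\circ(V*h)$.

Define $r:TY\to Y$ by $r^\flat=s\circ T\mathrm{ev}\circ\varphi_{V,Y}$. For every $g:B\to Y$, naturality of $\varphi$ gives
$$(r\circ Tg)^\flat=s\circ T(g^\flat)\circ\varphi_{V,B}.\tag{$*$}$$

The algebra laws for $r$ follow from those for $s$. By (S1) and naturality of $\eta$,
$$(r\circ\eta_Y)^\flat=s\circ T\mathrm{ev}\circ\eta_{V*Y}=s\circ\eta_X\circ\mathrm{ev}=(\mathrm{id}_Y)^\flat.$$
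By (S2), naturality of $\mu$, and $(*)$ with $g=r$,
$$\begin{aligned}
(r\circ\mu_Y)^\flat&=s\circ T\mathrm{ev}\circ\mu_{V*Y}\circ T\varphi_{V,Y}\circ\varphi_{V,TY}\\
&=s\circ Ts\circ TT\mathrm{ev}\circ T\varphi_{V,Y}\circ\varphi_{V,TY}\\
&=s\circ T(r^\flat)\circ\varphi_{V,TY}\;=\;(r\circ Tr)^\flat.
\end{aligned}$$

Finally, let $t:C\to TA$ and $g:A\to Y$. Precomposing $(*)$ with $V*t$ gives
$$(t[g])^\flat=(\langle V\rangle t)[g^\flat].$$
Since transposition is a bijection, the equivalence follows. ∎

**Proof of Theorem 1.**

(1)⇒(2). $F$ is a model.

(2)⇒(3). By Lemma 2(b), $F\models_0 e$. Hence $q\circ u=u[j]=v[j]=q\circ v$.

(3)⇒(4). Let $(X,s)$ be a model and $f:A\to X$. Write $f=k\circ j$ with $k$ a homomorphism. Then $s\circ Tf=k\circ\tau\circ Tj=k\circ q$, so $u[f]=k\circ q\circ u=k\circ q\circ v=v[f]$.

(4)⇒(1). Let $X$ be a model and $V\in\mathscr V$. For every axiom $d\in E$ and every $W$, Lemma 2(b) gives $X\models_0\langle V\rangle\langle W\rangle d$, so Lemma 3 gives $[V,X]\models_0\langle W\rangle d$. By Lemma 2(a), $[V,X]$ is a model.

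Now (4) gives $[V,X]\models_0 e$, so Lemma 3 gives $X\models_0\langle V\rangle e$. Since $V$ was arbitrary, $X\models e$ by Lemma 2(a). ∎

## 4. Soundness of Equational Metalogic

Equational Metalogic [F, §7] derives equations from the axioms $E$ by reflexivity, symmetry, transitivity and three further rules.

- **Comp.** From $u_1\equiv v_1:C\to TB$ and $u_2\equiv v_2:B\to TA$, infer $u_1\{u_2\}\equiv v_1\{v_2\}$, where $t\{w\}=\mu_A\circ Tw\circ t$.
- **Ext.** From $e$, infer $\langle W\rangle e$.
- **Local.** For a jointly epimorphic family $(c_i:C_i\to C)$, from all the equations $u\circ c_i\equiv v\circ c_i$, infer $u\equiv v$.

**Theorem 4 (soundness [F, §7]).** *Every derivable equation is satisfied by every model.*

*Proof.* Models satisfy the axioms, so it suffices to show that each rule preserves $\models$ in every algebra $X$. For Ext, this is Lemma 2(b) followed by Lemma 2(a).

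By Lemmas 2(a) and 3, $X\models e$ holds exactly when $[V,X]\models_0 e$ for all $V$. It therefore suffices to check that the other rules preserve $\models_0$ in every algebra. This is clear for the three equality rules. For Comp and Local it follows, respectively, from
$$(t\{w\})[f]=s\circ Ts\circ TTf\circ Tw\circ t=t\big[w[f]\big],\qquad (t\circ c_i)[f]=t[f]\circ c_i.\qquad∎$$

## 5. Which hypotheses are needed

This section is not needed for the proofs above.

**Free models.** The proof of (4)⇒(1) does not use a free model, and (1)⇒(4) follows from Lemma 2(b). So (1) and (4) are equivalent in every monadic equational system.

**Right closedness.** It was used only to define $\models$ and to prove Lemma 2(a). If we take Lemma 2(a) as the definition of $\models$, then Theorems 1 and 4 hold for every left-closed action, with the same proofs.

**Left closedness.** The statement of Theorem 1 does not mention $[V,-]$, so one might hope to remove Lemma 3 as well by a proof that ignores powers. No such proof exists.

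**Proposition 5.** *There are a right-closed action, a strong monad and a finite set $E$, with free models on all objects, such that some equation satisfies (2), (3) and (4) but not (1).*

*Proof.* Let $\mathscr C$ be the category of directed graphs, that is, sets with a binary relation, and edge-preserving maps. A *2-walk* is a configuration $x\to y\to z$ whose vertices need not be distinct. Let $LX$ have the vertices of $X$ and only those edges that lie on a 2-walk. Then $L$ is a functor that preserves disjoint unions, and $LL=L$.

Let $\mathscr V$ be the category of sets with a degree function $|\cdot|$ into $\{0,1\}$, and degree-preserving maps. Its tensor is the product of sets with $|(a,b)|=\max(|a|,|b|)$, and its unit is a point of degree $0$. Put
$$V*X=\coprod_{a\in V}L^{|a|}X,\qquad L^0=\mathrm{Id},\quad L^1=L.$$
This graph has vertex set $V\times X$, and the usual unit and associativity bijections make $*$ an action. It is right closed: $\underline{\mathscr C}(A,X)$ consists of the maps $A\to X$ in degree $0$ and the maps $LA\to X$ in degree $1$.

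Let $T$ be the identity monad with the identity strength, so that algebras are just graphs. Two vertices of a graph $A$ form an equation, with $C$ the edgeless one-vertex graph. A graph $X$ satisfies this equation exactly when all maps $A\to X$ and all maps $LA\to X$ identify the two vertices.

Let $P$ be the three-vertex path $x\to y\to z$, and let $E$ consist of the equations $x\equiv y$ and $y\equiv z$ on $P$. Since $LP=P$, the models are the graphs in which every 2-walk is constant.

In a model, a vertex with a loop is an entire connected component, because any incident edge forms a 2-walk with the loop. So any map from a graph to a model is constant on each connected component that contains a 2-walk. Collapsing each such component to one looped vertex gives a model, which is therefore the free model.

Now let $A$ be the four-vertex graph $w\leftarrow x\to y\to z$, and let $e$ be $w\equiv x$. The free model on $A$ is a single looped vertex, so (2), (3) and (4) hold. But $LA$ is the disjoint union of $P$ and the isolated vertex $w$. It maps to the model consisting of two disjoint loops, with $P$ sent to one loop and $w$ to the other. This model does not satisfy $e$, so (1) fails. ∎
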